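\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathbb L^2}
\newcommand{\X}{\mathbb X_N}
\newcommand{\D}{\mathcal D}
\newcommand{\La}{\Lambda}
\newcommand{\oL}{\overline\Lambda}
\newcommand{\oI}{\overline{\mathbf I}}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dist}{\mathrm d}
\newcommand{\up}{\overline{\mathfrak p}}
\newcommand{\low}{\underline{\mathfrak p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
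\newcommand{\iip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\begin{document}

\title[A short proof of the LDP for the Blume-Capel model]
{Boundary driven weakly asymmetric Blume-Capel model: a short proof of the large deviations principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Blume-Capel model, mixed boundary conditions, large deviations, heat semigroup}
\subjclass[2020]{82C22, 60F10, 82C35}

\begin{abstract}
We study the weakly asymmetric Blume-Capel dynamics on a cylinder, in contact with a strong reservoir at one end and a weak one at the other. We give a short, self-contained proof of the dynamical large deviations principle of Mourragui and Pr\'evost for the magnetization and the concentration. It uses one elementary replacement lemma in the bulk, none at the boundary, and no microscopic energy estimate. For the lower bound, a trajectory is regularized in a single step, by letting it relax under the heat flow for a short random time. The proof covers every dimension, every measurable initial profile and every continuous external field.
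\end{abstract}

\maketitle

\section{Introduction}

This article concerns a lattice gas of spins with values in $\{-1,0,1\}$ on a $d$-dimensional cylinder. Neighbouring spins are exchanged under a weak external field, which conserves the magnetization and the concentration. The spins at the two ends are resampled at rates that produce a Dirichlet condition on the left and a no-flux condition on the right. Mourragui and Pr\'evost \cite{MP} established a large deviations principle for the trajectory of the two empirical measures. Our purpose is to prove their theorem by a simpler route.

The spin model goes back to Blume \cite{Bl} and Capel \cite{Ca}, and its hydrodynamics with a Kac interaction is the subject of \cite{MM}. The general method for dynamical large deviations is due to Kipnis, Olla and Varadhan \cite{KOV}; see also \cite{GPV} and \cite[Chapter 10]{KL}. It was extended to systems with reservoirs in \cite{BDGJL,BLM,FLM,FGLN,FGN}, and to several species on a ring in \cite{CRW}.

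The proof in \cite{MP} follows this line. It uses three replacement lemmas, a microscopic energy estimate, a minimax argument, and a separate derivation of the hydrodynamic limit. Lower semicontinuity comes from the Aubin--Lions lemma. The lower bound needs three successive approximations, one of them based on the strong maximum principle.

We keep the exponential martingales and the change of measure of \cite{KOV}, and replace the other steps as follows.
\begin{enumerate}
\item A trajectory of finite cost solves a \emph{linear} heat equation with a square integrable flux. One Fourier estimate for this equation gives finite energy, uniqueness and stability. It also shows that eigenfunctions suffice as test functions, so the right boundary term disappears.
\item A small correction of the test function cancels the left boundary term.
\item The only nonlinear observable is a product of two neighbouring spins. Moving one of them suffices to replace it, with no one-block estimate and no equivalence of ensembles.
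\item The heat flow, run for a short random time, makes the flux continuous and the mobility invertible at once. Its effect on the cost is controlled by the Cauchy--Schwarz inequality.
\item Both bounds are proved on small balls. The hydrodynamic limit and the lower semicontinuity are then corollaries, and the lack of convexity of the rate function causes no difficulty.
\end{enumerate}

Several of these devices have precedents. The closest to (4) is \cite{BLM}, where density and flux are smoothed by Dirichlet and Neumann resolvents in one of several approximation steps. Smoothing by a heat semigroup appears in \cite{FGLN}, and the use of convexity to control the cost of a smoothed path appears in \cite{QRV}. Reading regularity off the controlled equation, as in (1), is customary for skeleton equations \cite{DFG}. Corrected test functions are used in \cite{GJ}. The argument for (3) is the moving particle argument of \cite{GPV,KOV}, applied directly to a product as in \cite{GJS}. The passage from balls to general sets is classical \cite[Section 4.1]{DZ}. No result of these works is assumed. We use only textbook facts on finite Markov chains, Fourier series and reflected Brownian motion.

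Section 2 defines the dynamics and Section 3 states the theorem. Section 4, in six subsections, contains the proof. Appendix A proves the replacement lemma, and Appendix B recalls what we need about the Laplacian with mixed boundary conditions.

\section{Description of the model}

Fix $d\ge1$ and $T>0$. Let $\La=(-1,1)\times\mathbb T^{d-1}$, where $\mathbb T=\R/\mathbb Z$. Its boundary $\Ga$ consists of $\Ga^\pm=\{u_1=\pm1\}$. For $N\ge3$ put
\[
\La_N=\{-N,\dots,N\}\times(\mathbb Z/N\mathbb Z)^{d-1},\qquad \Ga_N^\pm=\{x\in\La_N:x_1=\pm N\},\qquad \X=\{-1,0,1\}^{\La_N}.
\]
For $\sigma\in\X$, the vector $\xi_x=(\sigma(x),\sigma(x)^2)$ is a vertex of the triangle
\[
\mathbf I=\{(m,\phi)\in\R^2:|m|<\phi<1\}.
\]
For $p=(m,\phi)\in\oI$, let $\nu_p$ be the law of a spin with $\nu_p(\pm1)=(\phi\pm m)/2$ and $\nu_p(0)=1-\phi$. Under $\nu_p$ the vector $\xi_x$ has mean $p$. The mobility is twice its covariance matrix:
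\begin{equation}\label{Sigma}
\Sigma(p)=2\big(M(p)-pp^{\mathsf T}\big),\qquad M(m,\phi)=\begin{pmatrix}\phi&m\\ m&\phi\end{pmatrix}.
\end{equation}
Thus $\Sigma$ is Lipschitz, positive semi-definite on $\oI$ and positive definite on $\mathbf I$. Since $M$ is linear, $p\mapsto z\cdot\Sigma(p)z$ is concave for each $z\in\R^2$. We write $R(p)=\Sigma(p)^{1/2}$.

A \emph{bond} is a pair $\beta=(x,k)$ with $x,x+e_k\in\La_N$. We denote by $\sigma^\beta$ the configuration in which the spins at $x$ and $x+e_k$ are exchanged, and set $\zeta_\beta=\xi_x-\xi_{x+e_k}$. A \emph{field} is a continuous map $F=(F_1,\dots,F_d)$ from $[0,T]\times\oL$ to $(\R^2)^d$. We write $F_\beta=F_k(t,x/N)$.

Fix $b:\Ga\to\mathbf I$ of class $C^2$, and exponents $\mathfrak a_l<1<\mathfrak a_r$. The process $(\sigma_t)$ in the field $F$ has, at time $t$, the generator
\[
\mathfrak L_t=N^2\mathcal L^F_t+N^{2-\mathfrak a_l}L^-+N^{2-\mathfrak a_r}L^+,
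\]
where
\begin{align*}
\mathcal L^F_tf(\sigma)&=\sum_\beta \exp\Big\{\frac{F_\beta\cdot\zeta_\beta}{2N}\Big\}\,[f(\sigma^\beta)-f(\sigma)],\\
L^\pm f(\sigma)&=\sum_{x\in\Ga_N^\pm}\ \sum_{\alpha\in\{-1,0,1\}}\nu_{b(x/N)}(\alpha)\,[f(\sigma^{x,\alpha})-f(\sigma)].
\end{align*}
Here $\sigma^{x,\alpha}$ is $\sigma$ with the spin at $x$ set to $\alpha$. We extend the left boundary value to $\oL$ by
\[
\theta(u)=b(-1,u_2,\dots,u_d).
\]
This function is $C^2$, does not depend on $u_1$, and takes values in a compact subset of $\mathbf I$.

\begin{remark}
The model of \cite{MP} is the case of a constant field, $F_k=(E^1_k,E^2_k)$. Its creation, annihilation and flip rates are exactly those of $L^\pm$. In the periodic directions, the increment of the linear potential of \cite{MP} is understood to be the same on all parallel bonds, as the hydrodynamic equation given there requires.
\end{remark}

\section{The results}

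\subsection{Notation}
The empirical measure of $\sigma$ is $\pi^N(\sigma)=N^{-d}\sum_x\xi_x\,\delta_{x/N}$, and $\pi^N_t=\pi^N(\sigma_t)$. It belongs to the space $\mathcal M^2$ of pairs of signed measures on $\oL$ with total variations at most $3$. This space is compact for the weak topology, which is induced by the norm
\[
\|\mu\|_*=\sup\{\ip{\mu}{\varphi}:\ |\varphi|\le1,\ \varphi\text{ is $1$-Lipschitz}\}.
\]
Let $\mathcal M_0$ be the compact set of those pairs that have a density with values in $\oI$. We identify them with their densities. By convexity of $\oI$, all limit points of empirical measures as $N\to\infty$ lie in $\mathcal M_0$.

Let $\D=D([0,T],\mathcal M^2)$, with the Skorokhod topology, and let $\D_0=D([0,T],\mathcal M_0)$. We also use the uniform distance and its balls, which are Borel sets:
\[
\dist(\pi,\pi')=\sup_{t\le T}\|\pi_t-\pi'_t\|_*,\qquad B_r(\pi)=\{\pi':\dist(\pi,\pi')<r\}.
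\]
The topology of $\dist$ is finer than the Skorokhod topology.

The symbol $\ip\cdot\cdot$ denotes the integral of a function against a measure, and also the inner product of $L^2(\La)$, whose norm is $\|\cdot\|$. A pair is tested against a scalar function componentwise. The space $\LL=L^2([0,T]\times\La,(\R^2)^d)$ has inner product $\iip\cdot\cdot$ and norm $\|\cdot\|_T$. A $2\times2$ matrix acts on $W=(W_1,\dots,W_d)$ by acting on each $W_k$. Finally, $C^{1,2}_{0,-}$ is the space of maps $G:[0,T]\times\oL\to\R^2$ that are $C^1$ in time, $C^2$ in space, and zero on $\Ga^-$.

\subsection{Dynamical large deviations}
Fix a measurable profile $\gamma:\La\to\oI$ and configurations $\sigma^N\in\X$ with $\pi^N(\sigma^N)\to\gamma$. Let $\PP^F_N$ be the law of the process in the field $F$ started from $\sigma^N$, and $\EE^F_N$ its expectation.

For $\rho\in\D_0$ with components in $L^2([0,T],H^1(\La))$, and for $G\in C^{1,2}_{0,-}$, define
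\begin{equation}\label{ell}
\begin{aligned}
\ell_G(\rho)={}&\ip{\rho_T}{G_T}-\ip{\gamma}{G_0}-\int_0^T\ip{\rho_t}{\partial_tG_t+\Delta G_t}\,dt\\
&-\int_0^T\!\!\int_{\Ga^-}b\cdot\partial_1G_t\,dS\,dt+\int_0^T\!\!\int_{\Ga^+}\rho_t\cdot\partial_1G_t\,dS\,dt
\end{aligned}
\end{equation}
and
\[
J^F_G(\rho)=\ell_G(\rho)-\tfrac12\iip{\nabla G}{\Sigma(\rho)(F+\nabla G)},\qquad I^F(\rho)=\sup_{G\in C^{1,2}_{0,-}}J_G^F(\rho).
\]
For all other elements of $\D$ we set $I^F=+\infty$. For a constant field $E$, the functional $I^E$ is the rate function $I_T^{\widehat E}(\cdot\,|\widehat\gamma)$ of \cite{MP}.

\begin{theorem}\label{main}
Let $E$ be a field. For every closed set $\mathcal C$ and every open set $\mathcal O$ of $\D$,
\[
\varlimsup_{N\to\infty}\frac1{N^d}\log\PP^E_N(\pi^N\in\mathcal C)\le-\inf_{\mathcal C}I^E,\qquad
\varliminf_{N\to\infty}\frac1{N^d}\log\PP^E_N(\pi^N\in\mathcal O)\ge-\inf_{\mathcal O}I^E.
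\]
The functional $I^E$ is lower semicontinuous and its level sets are compact.
\end{theorem}

The theorem of \cite[Section 3.3]{MP} is the case where $E$ is constant and $\gamma$ takes values in $\mathbf I$.

\section{Large deviations principle}

Throughout this section $F$ is an arbitrary field. For a Borel set $A\subset\D$, we write $\up^F(A)$ and $\low^F(A)$ for the upper and lower limits of $N^{-d}\log\PP^F_N(\pi^N\in A)$. Note that $\up^F(A\cup A')=\max\{\up^F(A),\up^F(A')\}$.

\subsection{Rate function}
Let $(V_n)$ be the orthonormal basis of $L^2(\La)$ described in Appendix \ref{basis}. It satisfies
\[
-\Delta V_n=\la_nV_n,\qquad V_n=0\text{ on }\Ga^-,\qquad\partial_1V_n=0\text{ on }\Ga^+.
\]
Let $\mathcal G\subset C^{1,2}_{0,-}$ be the space of finite sums $\sum_n a_n(t)V_n(u)$ with $a_n\in C^1([0,T],\R^2)$. For $G\in\mathcal G$ the last term of \eqref{ell} is absent. Hence $\ell_G$ is defined on all of $\D$ and is Lipschitz for $\dist$, and $J^F_G$ is defined on all of $\D_0$.

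We say that $\rho\in\D_0$ is \emph{driven by} $W\in\LL$ if
\begin{equation}\label{driven}
\ell_G(\rho)=\iip{W}{\nabla G}\qquad\text{for all }G\in\mathcal G.
\end{equation}
This is a weak form of the linear problem
\[
\partial_t\rho=\Delta\rho-\nabla\cdot W,\qquad\rho=b\text{ on }\Ga^-,\qquad\partial_1\rho=W_1\text{ on }\Ga^+,\qquad\rho_0=\gamma.
\]
Put $c_n=\int_{\Ga^-}b\,\partial_1V_n\,dS$. Then \eqref{driven} is equivalent to
\begin{equation}\label{ode}
\ip{\rho_t}{V_n}=\ip{\gamma}{V_n}+\int_0^t\big\{-\la_n\ip{\rho_s}{V_n}+c_n+\ip{W_s}{\nabla V_n}\big\}\,ds\qquad\text{for all }n,t.
\end{equation}
Indeed, let $y(t)$ be the difference of the two sides. For $G=aV_n$, equation \eqref{driven} reads $y(T)\cdot a(T)=\int_0^Ty\cdot a'\,dt$. This holds for all $a$ exactly when $y$ vanishes almost everywhere and at $T$, and $y$ is right continuous. In particular, a driven path is continuous and starts from $\gamma$.

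\begin{lemma}\label{linear}
Let $\rho$ be driven by $W$.
\begin{enumerate}
\item[(i)] The components of $\rho$ belong to $L^2([0,T],H^1(\La))$, and \eqref{driven} holds for all $G\in C^{1,2}_{0,-}$.
\item[(ii)] If $\rho'$ is driven by $W'$, then $\|\rho_t-\rho'_t\|^2\le\int_0^t\|W_s-W'_s\|^2\,ds$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(v,U)$ be either $(\rho-\theta,W-\nabla\theta)$ or $(\rho-\rho',W-W')$. Put $v_n=\ip{v_t}{V_n}$ and $U_n=\ip{U_t}{\nabla V_n}$. In both cases \eqref{ode} and \eqref{cn} give $v_n'=-\la_nv_n+U_n$. Therefore
\[
(|v_n|^2)'\le-\la_n|v_n|^2+\la_n^{-1}|U_n|^2.
\]
Integrating, summing over $n$ and using \eqref{bessel}, we get
\[
\|v_t\|^2+\int_0^t\sum_n\la_n|v_n|^2\,ds\le\|v_0\|^2+\int_0^t\|U_s\|^2\,ds.
\]
The second choice of $(v,U)$ gives (ii). By \eqref{bessel}, the first shows that the components of $\rho-\theta$ lie in $L^2([0,T],\mathcal H)$, where $\mathcal H$ is the space of $H^1$ functions with zero trace on $\Ga^-$. So for $G\in C^{1,2}_{0,-}$, Green's formula turns \eqref{ell} into
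\[
\ell_G(\rho)=\ip{\rho_T}{G_T}-\ip{\gamma}{G_0}-\int_0^T\ip{\rho_t}{\partial_tG_t}\,dt+\iip{\nabla\rho}{\nabla G}.
\]
The partial sums of $\sum_n\ip{G_t}{V_n}V_n$ belong to $\mathcal G$. For each $t$ they converge to $G_t$ in $\mathcal H$, and their time derivatives converge to $\partial_tG_t$ in $L^2(\La)$, with bounds uniform in $t$. Hence \eqref{driven} extends to $G$.
\end{proof}

\begin{proposition}\label{rate}
For every $\rho\in\D_0$, with the convention $\min\emptyset=+\infty$,
\[
I^F(\rho)=\sup_{G\in\mathcal G}J^F_G(\rho)=\min\Big\{\tfrac12\big\|w-\tfrac12R(\rho)F\big\|_T^2:\ w\in\LL,\ \rho\text{ is driven by }R(\rho)w\Big\}.
\]
\end{proposition}

\begin{proof}
Write $R=R(\rho)$ and $A=\sup_{\mathcal G}J^F_G(\rho)$. Clearly $A\le I^F(\rho)$.

If $\rho$ is driven by $Rw$, then Lemma \ref{linear}(i) gives, for all $G\in C^{1,2}_{0,-}$,
\[
J^F_G(\rho)=\iip{w-\tfrac12RF}{R\nabla G}-\tfrac12\|R\nabla G\|_T^2\le\tfrac12\|w-\tfrac12RF\|_T^2.
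\]
So $I^F(\rho)\le\frac12\|w-\frac12RF\|_T^2$.

Now suppose $A<\infty$. Optimizing over the multiples of $G\in\mathcal G$, we find
\[
\big|\ell_G(\rho)-\iip{\tfrac12RF}{R\nabla G}\big|\le\sqrt{2A}\,\|R\nabla G\|_T.
\]
By the Riesz theorem, the linear form on the left equals $\iip{\tilde w}{R\nabla G}$ for some $\tilde w\in\LL$ with $\frac12\|\tilde w\|_T^2\le A$. Then $\rho$ is driven by $Rw$ for $w=\tilde w+\frac12RF$, and $\frac12\|w-\frac12RF\|_T^2\le A$.
\end{proof}

\begin{corollary}\label{unique}
A path $\rho\in\D_0$ satisfies $I^F(\rho)=0$ if and only if it is driven by $\frac12\Sigma(\rho)F$. There is at most one such path.
\end{corollary}

\begin{proof}
The first claim follows from Proposition \ref{rate}. Since $F$ is bounded and $\Sigma$ is Lipschitz, Lemma \ref{linear}(ii) gives $\|\rho_t-\rho'_t\|^2\le C\int_0^t\|\rho_s-\rho'_s\|^2ds$ for two such paths. Gr\"onwall's lemma concludes.
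\end{proof}

\subsection{Exponential martingales}
For two fields $U,U'$, put
\begin{equation}\label{Z}
Z_N(U,U')=\int_0^T\frac1{N^d}\sum_\beta(U_\beta\cdot\zeta_\beta)(U'_\beta\cdot\zeta_\beta)\,dt,
\end{equation}
where $\zeta_\beta$ is evaluated at $\sigma_t$. Proposition \ref{replacement} shows that $Z_N(U,U')$ can be replaced by $\iip{U}{\Sigma(\rho)U'}$ when $\pi^N$ is close to $\rho$.

Let $H:[0,T]\times\oL\to\R^2$ be $C^1$ in time and smooth in space, and let $\Phi_t(\sigma)=\sum_xH_t(x/N)\cdot\xi_x$. Under $\PP^F_N$,
\[
\mathbb M^H_t=\exp\Big\{\Phi_t(\sigma_t)-\Phi_0(\sigma_0)-\int_0^t\big(\partial_s\Phi_s+e^{-\Phi_s}\mathfrak L_se^{\Phi_s}\big)(\sigma_s)\,ds\Big\}
\]
is a martingale of mean one. An exchange across $\beta=(x,k)$ changes $\Phi$ by $[H((x+e_k)/N)-H(x/N)]\cdot\zeta_\beta$. Expanding the exponentials to second order and summing the linear term by parts gives
\begin{equation}\label{taylor}
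\begin{aligned}
e^{-\Phi}N^2\mathcal L^Fe^{\Phi}={}&N^d\ip{\pi^N}{\Delta H}+N\sum_{x\in\Ga_N^-}\xi_x\cdot\partial_1H(x/N)-N\sum_{x\in\Ga_N^+}\xi_x\cdot\partial_1H(x/N)\\
&+\frac12\sum_\beta\big((\nabla H)_\beta\cdot\zeta_\beta\big)\big((F+\nabla H)_\beta\cdot\zeta_\beta\big)+O(N^{d-1}).
\end{aligned}
\end{equation}
The error depends only on $\|F\|_\infty$ and on the spatial $C^3$ norm of $H$.

\begin{lemma}\label{martingale}
Let $G\in\mathcal G$. Put $g_t(u)=\partial_1G_t(-1,u_2,\dots,u_d)$, $\kappa_N=N^{\mathfrak a_l-1}$ and $H=G+\kappa_Ng$. Then, uniformly over the trajectories started from $\sigma^N$,
\[
N^{-d}\log\mathbb M^H_T=\ell_G(\pi^N)-\tfrac12Z_N(\nabla G,F+\nabla G)+o(1).
\]
\end{lemma}

\begin{proof}
As $g$ does not depend on $u_1$, we have $\partial_1H=0$ on $\Ga^+$, while $\partial_1H=g$ and $H=\kappa_Ng$ on $\Ga^-$. The right reservoir contributes $O(N^{d+1-\mathfrak a_r})=o(N^d)$ to $e^{-\Phi}\mathfrak Le^\Phi$. The left reservoir contributes
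\[
N^{2-\mathfrak a_l}\sum_{x\in\Ga^-_N}\Big\{\kappa_N\,g(x/N)\cdot\big(b(x/N)-\xi_x\big)+O(\kappa_N^2)\Big\}
=N\sum_{x\in\Ga^-_N}g(x/N)\cdot\big(b(x/N)-\xi_x\big)+O(\kappa_NN^d).
\]
The terms in $\xi_x$ cancel the sum over $\Ga^-_N$ in \eqref{taylor}. What is left of the two is $N^d\int_{\Ga^-}b\cdot\partial_1G\,dS+o(N^d)$. Since $\kappa_N\to0$, we may replace $H$ by $G$ in all other terms. Finally, $\ip{\pi_0^N}{G_0}\to\ip{\gamma}{G_0}$.
\end{proof}

\subsection{Upper bound}

\begin{lemma}\label{local}
If $\rho\in\D_0$ and $a<I^F(\rho)$, then $\up^F(B_r(\rho))<-a$ for some $r>0$.
\end{lemma}

\begin{proof}
By Proposition \ref{rate}, there are $G\in\mathcal G$ and $\delta>0$ with $J^F_G(\rho)>a+3\delta$. Choose $r$ so small that $|\ell_G-\ell_G(\rho)|\le\delta$ on $B_r(\rho)$, and that the event in Proposition \ref{replacement}, with $U=\nabla G$ and $U'=F+\nabla G$, has exponential rate less than $-a$. If $\pi^N\in B_r(\rho)$ and this event does not occur, Lemma \ref{martingale} gives $\mathbb M_T^H\ge e^{N^d(a+\delta)}$ for large $N$. By Markov's inequality, this has probability at most $e^{-N^d(a+\delta)}$.
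\end{proof}

\begin{lemma}\label{tight}
For each $a>0$ there is a set $\mathcal K\subset C([0,T],\mathcal M_0)$, compact for $\dist$, such that $\up^F(\dist(\cdot,\mathcal K)\ge r)\le-a$ for all $r>0$.
\end{lemma}

\begin{proof}
Take $H=c\varphi$ with $c>0$ and $\varphi\in C_c^\infty(\La,\R^2)$. The reservoirs do not change $\Phi$, so \eqref{taylor} gives $|e^{-\Phi}\mathfrak Le^\Phi|\le C_{c\varphi}N^d$. By Doob's inequality for $\mathbb M^H_t/\mathbb M^H_s$,
\[
\PP^F_N\Big(\sup_{s\le t\le s+h}\ip{\pi^N_t-\pi^N_s}{\varphi}>r\Big)\le\exp\{-N^d(cr-C_{c\varphi}h)\}.
\]
The unit Lipschitz ball is totally bounded, and a strip of width $\eps$ along $\Ga$ carries empirical mass $O(\eps+1/N)$. Hence, given $r$, there are finitely many such $\varphi$ for which
\[
\|\pi^N_t-\pi^N_s\|_*\le r+\max_\varphi\ip{\pi^N_t-\pi^N_s}{\varphi}
\]
for all large $N$ and all $s,t$. Let $\omega_h(\pi)=\sup_{|t-s|\le h}\|\pi_t-\pi_s\|_*$. Covering $[0,T]$ by intervals of length $h$, and letting $h\to0$ and then $c\to\infty$, we obtain $\lim_{h\to0}\up^F(\omega_h>r)=-\infty$ for every $r>0$.

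Choose $h_j>0$ with $\up^F(\omega_{h_j}>1/j)\le-a$, and put
\[
A_n=\bigcap_{j\le n}\{\omega_{h_j}\le1/j\},\qquad\mathcal K=C([0,T],\mathcal M_0)\cap\bigcap_nA_n.
\]
The set $\mathcal K$ is compact by the Arzel\`a--Ascoli theorem. The diagonal argument of that theorem also applies to any sequence whose $n$-th term lies in $A_n$ and is an empirical path with $N\ge n$: a subsequence converges uniformly, and its limit lies in $\mathcal K$. So, given $r$, there is an $n$ such that every empirical path in $A_n$ with $N\ge n$ is at distance less than $r$ from $\mathcal K$. Since $\up^F(A_n^c)\le-a$, the lemma follows.
\end{proof}

\begin{proposition}\label{upper}
Let $\mathcal C\subset\D$ be a Borel set that is closed for $\dist$, and let $a\in\R$. If $I^F(\pi)>a$ for all $\pi\in\mathcal C$, then $\up^F(\mathcal C)<-a$.
\end{proposition}

\begin{proof}
Take $\mathcal K$ from Lemma \ref{tight} with $|a|+1$ in place of $a$. Each $\rho\in\mathcal K$ is the centre of a ball $B$ with $\up^F(B\cap\mathcal C)<-a$. This follows from Lemma \ref{local} if $\rho\in\mathcal C$, and otherwise a small ball misses $\mathcal C$. Finitely many of these balls cover $\mathcal K$, and their union contains $\{\dist(\cdot,\mathcal K)<r\}$ for some $r>0$.
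\end{proof}

Taking $F=E$ and letting $a$ increase to $\inf_{\mathcal C}I^E$ proves the upper bound of Theorem \ref{main}.

\subsection{Hydrodynamic limit}

\begin{corollary}\label{hydro}
Suppose $I^F(\rho)=0$. Then $\PP^F_N(\pi^N\in B_r(\rho))\to1$ for every $r>0$, and
\[
\EE^F_N[Z_N(U,U')]\longrightarrow\iip{U}{\Sigma(\rho)U'}\qquad\text{for all fields }U,U'.
\]
\end{corollary}

\begin{proof}
By Corollary \ref{unique}, $I^F>0$ outside $B_r(\rho)$. Proposition \ref{upper} with $a=0$ gives the first claim. Together with Proposition \ref{replacement}, it shows that $Z_N(U,U')$ converges in probability, and this variable is uniformly bounded.
\end{proof}

\subsection{Lower bound}

\subsubsection{$I^E$-density}
The next result approximates any path of finite cost by the hydrodynamic path of a continuous field. The field is not required to be a gradient.

\begin{proposition}\label{density}
Suppose $I^E(\rho)<\infty$. For $0<\eps<T/2$ there are a field $F^\eps$ and a path $\rho^\eps$ such that $I^{F^\eps}(\rho^\eps)=0$,
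\[
\lim_{\eps\to0}\dist(\rho^\eps,\rho)=0\qquad\text{and}\qquad\varlimsup_{\eps\to0}\tfrac18\big\|R(\rho^\eps)(F^\eps-E)\big\|_T^2\le I^E(\rho).
\]
\end{proposition}

\begin{proof}
Let $w$ be the minimizer in Proposition \ref{rate} for the field $E$, so that $\rho$ is driven by $W=R(\rho)w$. Extend $w$ and $W$ by zero to negative times. We use the reflected Brownian motion $X$, its hitting time $\tau=\tau^-$ of $\Ga^-$, the heat flow $S_s$ and the semigroups $P^{(k)}_s$ of Appendix \ref{basis}.

\emph{Step 1: the approximation.} For $s>0$, switch the drive off during the last $s$ units of time before $t$. That is, put
\[
\rho^{[s]}_t=\begin{cases}S_t\gamma&\text{if }t\le s,\\ S_s\rho_{t-s}&\text{if }t\ge s,\end{cases}
\qquad\qquad W^{[s]}_{k,t}=P^{(k)}_sW_{k,t-s}.
\]
By \eqref{Sn}, equation \eqref{ode} is equivalent to Duhamel's formula
\[
\ip{\rho_t}{V_n}=\ip{S_t\gamma}{V_n}+\int_0^te^{-\la_n(t-r)}\ip{W_r}{\nabla V_n}\,dr.
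\]
Using \eqref{Sn} once more, we deduce that
\[
\ip{\rho^{[s]}_t}{V_n}=\ip{S_t\gamma}{V_n}+\int_0^te^{-\la_n(t-r)}\,e^{-\la_ns}\ip{W_{r-s}}{\nabla V_n}\,dr.
\]
By \eqref{intertwine} and the symmetry of $P^{(k)}_s$, we have $e^{-\la_ns}\ip{W_{r-s}}{\nabla V_n}=\ip{W^{[s]}_r}{\nabla V_n}$. So $\rho^{[s]}$, which takes values in $\oI$, is driven by $W^{[s]}$. It follows that
\[
\rho^\eps=\frac1\eps\int_\eps^{2\eps}\rho^{[s]}\,ds\qquad\text{is driven by}\qquad W^\eps=\frac1\eps\int_\eps^{2\eps}W^{[s]}\,ds.
\]
The semigroups and the time translations are strongly continuous, so $W^\eps\to W$ in $\LL$. Lemma \ref{linear}(ii) then gives $\sup_t\|\rho^\eps_t-\rho_t\|\to0$, and in particular $\dist(\rho^\eps,\rho)\to0$.

\emph{Step 2: the field.} We have $W^\eps_{k,t}=\eps^{-1}\int_{t-2\eps}^{t-\eps}P^{(k)}_{t-r}W_{k,r}\,dr$. The heat kernels are continuous at positive times, so $W^\eps$ is continuous on $[0,T]\times\oL$. It vanishes for $t\le\eps$. By the continuity of $S$ recalled in Appendix \ref{basis}, $\rho^\eps$ is continuous on $[\eps,T]\times\oL$.

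Fix $t\ge\eps$ and $u\in\oL$. Let $\mathsf s$ be uniform on $[\eps,2\eps]$ and independent of $X$. By \eqref{S}, $\rho^\eps_t(u)=\mathbf E_u[Y]$, where
\[
Y=\begin{cases}b(X_\tau)&\text{if }\tau\le\mathsf s\wedge t,\\ \rho_{t-\mathsf s\wedge t}(X_{\mathsf s\wedge t})&\text{otherwise.}\end{cases}
\]
By concavity, in the sense of quadratic forms,
\begin{equation}\label{jensen}
\Sigma(\rho^\eps_t(u))\ge\mathbf E_u[\Sigma(Y)].
\end{equation}
The event $\{\tau\le\eps\}$ has positive probability, and on it $Y\in\mathbf I$. Hence $\Sigma(\rho^\eps_t(u))$ is invertible. Define
\[
F^\eps=2\,\Sigma(\rho^\eps)^{-1}W^\eps\quad\text{for }t\ge\eps,\qquad F^\eps=0\quad\text{for }t\le\eps.
\]
This is a continuous field and $W^\eps=\frac12\Sigma(\rho^\eps)F^\eps$. By Corollary \ref{unique}, $I^{F^\eps}(\rho^\eps)=0$.

\emph{Step 3: the cost.} Choose $K$ such that $\Sigma(p)\le(1+K)\Sigma(b(v))$ for all $p\in\oI$ and $v\in\Ga^-$. Put $\chi=1+K\mathbf 1_{\{\tau\le\mathsf s\}}$. On $\{\mathsf s\le t\}$ we have $\Sigma(\rho_{t-\mathsf s}(X_{\mathsf s}))\le\chi\,\Sigma(Y)$, and on $\{\mathsf s>t\}$ we have $W_{t-\mathsf s}=0$. So for $z\in\R^2$, the Cauchy--Schwarz inequality and \eqref{jensen} give
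\begin{align*}
|z\cdot W^\eps_{k,t}(u)|&\le\mathbf E_u\big[\,|z\cdot W_{k,t-\mathsf s}(X_{\mathsf s})|\,\big]
\le\mathbf E_u\big[\,|R(Y)z|\ \chi^{1/2}\,|w_{k,t-\mathsf s}(X_{\mathsf s})|\,\big]\\
&\le|R(\rho^\eps_t(u))z|\ \,\mathbf E_u\big[\chi\,|w_{k,t-\mathsf s}(X_{\mathsf s})|^2\big]^{1/2}.
\end{align*}
For $z=F^\eps_{k,t}(u)$ the left side is $\frac12|R(\rho^\eps_t(u))z|^2$. Therefore
\[
\tfrac14\big|R(\rho^\eps_t(u))F^\eps_{k,t}(u)\big|^2\le\mathbf E_u\big[\chi\,|w_{k,t-\mathsf s}(X_{\mathsf s})|^2\big].
\]
Sum over $k$ and integrate in $t$ and $u$. The kernels of $X$, with and without killing at $\Ga^-$, are symmetric. So
\[
\tfrac14\|R(\rho^\eps)F^\eps\|_T^2\le\int_0^T\!\!\int_\La\big(1+K\,\mathbf P_v(\tau\le2\eps)\big)\,|w_t(v)|^2\,dv\,dt,
\]
and the right side tends to $\|w\|_T^2$ by dominated convergence. Finally,
\[
\tfrac18\|R(\rho^\eps)(F^\eps-E)\|_T^2=\tfrac18\|R(\rho^\eps)F^\eps\|_T^2-\tfrac12\iip{W^\eps}{E}+\tfrac18\iip{E}{\Sigma(\rho^\eps)E}.
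\]
The last two terms converge by Step 1. The upper limit is thus at most
\[
\tfrac12\|w\|_T^2-\tfrac12\iip{R(\rho)w}{E}+\tfrac18\|R(\rho)E\|_T^2=\tfrac12\big\|w-\tfrac12R(\rho)E\big\|_T^2=I^E(\rho).\qedhere
\]
\end{proof}

\begin{remark}
The last approximation step in \cite{MP} identifies a limit through uniqueness for the perturbed system with a potential in $L^2([0,T],H^1(\La))$, whereas the uniqueness statement there assumes a $C^{1,2}$ potential. The argument above needs uniqueness only for continuous fields.
\end{remark}

\subsubsection{Proof of the lower bound}
Every open set of $\D$ contains a ball $B_r(\rho)$ around each of its points $\rho$. So it suffices to prove that
\begin{equation}\label{lower}
\low^E(B_r(\rho))\ge-I^E(\rho)\qquad\text{for all }\rho\in\D,\ r>0.
\end{equation}
We may assume $I^E(\rho)<\infty$. Take $\eps$ so small that $\rho^\eps\in B_r(\rho)$, and put $F=F^\eps$. By Corollary \ref{hydro}, the event $A=\{\pi^N\in B_r(\rho)\}$ satisfies $\PP^F_N(A)\to1$.

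The processes in the fields $F$ and $E$ differ only in their exchange rates $c^F_\beta=N^2e^{F_\beta\cdot\zeta_\beta/2N}$ and $c^E_\beta$. Their relative entropy is therefore
\[
\mathrm{Ent}(\PP^F_N|\PP^E_N)=\EE^F_N\int_0^T\sum_\beta\Big\{c^F_\beta\log\frac{c^F_\beta}{c^E_\beta}-c^F_\beta+c^E_\beta\Big\}\,dt.
\]
The expression in braces is $\frac18((F-E)_\beta\cdot\zeta_\beta)^2+O(1/N)$. By Corollary \ref{hydro},
\[
N^{-d}\,\mathrm{Ent}(\PP^F_N|\PP^E_N)=\tfrac18\EE^F_N[Z_N(F-E,F-E)]+O(1/N)\longrightarrow\tfrac18\|R(\rho^\eps)(F-E)\|_T^2.
\]
The entropy inequality
\[
\log\PP^E_N(A)\ge-\frac{\mathrm{Ent}(\PP^F_N|\PP^E_N)+\log2}{\PP^F_N(A)}
\]
now gives $\low^E(B_r(\rho))\ge-\frac18\|R(\rho^\eps)(F^\eps-E)\|_T^2$. Letting $\eps\to0$ and using Proposition \ref{density} proves \eqref{lower}. \qed

\subsection{Lower semicontinuity and compact level sets}
Fix $a\ge0$, and take $\mathcal K$ from Lemma \ref{tight} for the field $E$, with $a+1$ in place of $a$. If $\rho\notin\mathcal K$, a small ball around $\rho$ is at positive distance from $\mathcal K$, so \eqref{lower} gives $I^E(\rho)\ge a+1$. Thus $\{I^E\le a\}\subset\mathcal K$.

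If $\rho\in\mathcal K$ and $I^E(\rho)>a$, Lemma \ref{local} provides a ball $B$ around $\rho$ with $\up^E(B)<-a$. Applying \eqref{lower} to balls inside $B$ shows that $I^E>a$ on $B$.

Hence $\{I^E\le a\}$ is a closed subset of $\mathcal K$. It is compact for $\dist$, and so it is compact and closed for the Skorokhod topology. This completes the proof of Theorem \ref{main}. \qed

\appendix

\section{Superexponential estimate}

\subsection{Dirichlet form estimate}
Let $\nu$ be the product measure on $\X$ with marginals $\nu_{\theta(x/N)}$. Consider $f\ge0$ with $\ip ff_\nu=1$. Then $g=f\sqrt\nu$ is a unit vector for the Euclidean norm $|\cdot|_2$ of $\R^{\X}$. Put $g^\beta(\sigma)=g(\sigma^\beta)$ and $D_\beta=|g-g^\beta|_2$. For any two unit vectors and any function $h$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\Big|\sum_\sigma h\,(g^2-\tilde g^2)\Big|\le2\|h\|_\infty\,|g-\tilde g|_2.
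\end{equation}

\begin{lemma}\label{dirichlet}
There is a constant $C$, independent of $N$, $t$ and $f$, such that
\[
\ip{f}{\mathfrak L_tf}_\nu\le-\frac{N^2}4\sum_\beta D_\beta^2+CN^d.
\]
\end{lemma}

\begin{proof}
At each site, $L^-$ is a conditional expectation under $\nu$ minus the identity, so $\ip f{L^-f}_\nu\le0$. At each site, $L^+$ has bounded norm on $L^2(\nu)$, so the right reservoir contributes $O(N^{d+1-\mathfrak a_r})$.

For a bond $\beta$, put $\alpha=F_\beta\cdot\zeta_\beta/2N$ and $\alpha'=\frac12\log(\nu(\sigma)/\nu(\sigma^\beta))$. Both are $O(1/N)$, and both change sign under $\sigma\mapsto\sigma^\beta$. The contribution of $\beta$ is
\[
N^2\sum_\sigma\big(e^{\alpha+\alpha'}gg^\beta-e^\alpha g^2\big).
\]
By antisymmetry, $\sum_\sigma(\alpha+\alpha')gg^\beta=0$ and $\sum_\sigma\alpha g^2=\frac12\sum_\sigma\alpha\,(g^2-(g^\beta)^2)$. Also $\sum_\sigma gg^\beta=1-D_\beta^2/2$. Expanding the exponentials and using \eqref{CS}, we bound the contribution by
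\[
-\tfrac12N^2D_\beta^2+CND_\beta+C\le-\tfrac14N^2D_\beta^2+C'.\qedhere
\]
\end{proof}

\subsection{Replacement lemma in the bulk}

\begin{proposition}\label{replacement}
Let $F,U,U'$ be fields, $\rho\in\D_0$ and $\delta>0$. With $Z_N$ as in \eqref{Z},
\[
\lim_{r\to0}\varlimsup_{N\to\infty}\frac1{N^d}\log\PP^F_N\Big(\pi^N\in B_r(\rho),\ \big|Z_N(U,U')-\iip{U}{\Sigma(\rho)U'}\big|>\delta\Big)=-\infty.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a product of two spins.} Since $\xi_x\xi_x^{\mathsf T}=M(\xi_x)$, for $y=x+e_k$ we have
\[
\zeta_\beta\zeta_\beta^{\mathsf T}=M(\xi_x)+M(\xi_y)-\xi_x\xi_y^{\mathsf T}-\xi_y\xi_x^{\mathsf T}.
\]
Compare this with \eqref{Sigma}. Up to $o(1)$, the terms in $M$ contribute a continuous linear functional of $\pi^N$, which is close to its value at $\rho$ when $r$ is small. So it suffices to prove the statement with $Z_N(U,U')$ and its target replaced by
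\[
Q_N=\int_0^T\frac1{N^d}\sum_x\varphi_t(x/N)\,\xi^i_x\,\xi^j_{x+e_k}\,dt\qquad\text{and}\qquad Q=\int_0^T\!\!\int_\La\varphi\,\rho^i\rho^j\,du\,dt.
\]
Here $i,j\in\{1,2\}$ index components, $k$ is fixed and $\varphi$ is continuous. As the spins are bounded, we may assume that $\varphi$ vanishes near $\Ga$.

Let $\iota$ be a continuous probability density on $\R^d$ supported in $[0,1]^d$; note that $\iota(0)=0$. Let $\eps<1/2$ be smaller than the distance from the support of $\varphi$ to $\Ga$, and put $\iota_\eps=\eps^{-d}\iota(\cdot/\eps)$. The functional
\[
Q^\eps(\pi)=\int_0^T\!\!\iint\varphi_t(u)\,\iota_\eps(v-u)\,\pi^i_t(du)\,\pi^j_t(dv)\,dt
\]
is continuous for $\dist$, and $Q^\eps(\rho)\to Q$ as $\eps\to0$. The weights $q_z=N^{-d}\iota_\eps(z/N)$, $z\in\mathbb Z^d$, have sum $1+o(1)$. Hence
\[
Q_N-Q^\eps(\pi^N)=\frac1{N^d}\int_0^T\Psi_t(\sigma_t)\,dt+o(1),\qquad
\Psi_t=\sum_zq_z\sum_x\varphi_t(x/N)\,\xi^i_x\big(\xi^j_{x+e_k}-\xi^j_{x+z}\big).
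\]
We claim that, for some $C$ independent of $\eps$ and for all large $N$,
\begin{equation}\label{moment}
\EE^F_N\exp\Big\{\pm\frac1\eps\int_0^T\Psi_t(\sigma_t)\,dt\Big\}\le e^{CN^d}.
\end{equation}
Given this, $|\int_0^T\Psi_t\,dt|$ exceeds $\delta N^d/4$ with probability at most $2e^{N^d(C-\delta/4\eps)}$. The proposition follows by choosing first $\eps$ small and then $r$ small.

\emph{Step 2: moving one spin.} Fix $z$ with $q_z\ne0$. Let $\vartheta_x:\X\to\X$ exchange the spins at $x+e_k$ and $x+z$. Neither site is $x$, so $\xi^i_x\xi^j_{x+z}=(\xi^i_x\xi^j_{x+e_k})\circ\vartheta_x$. With $f$ and $g$ as in Lemma \ref{dirichlet}, a change of variables and \eqref{CS} give
\[
\Big|\sum_\sigma\xi^i_x\big(\xi^j_{x+e_k}-\xi^j_{x+z}\big)\,g^2\Big|\le2\,|g-g\circ\vartheta_x|_2.
\]
For $N\ge1/\eps$, the transposition of $e_k$ and $z$ is a product of $m\le2d\eps N$ exchanges across bonds $\beta_1,\dots,\beta_m$ of the cube $[0,\eps N]^d$. Permutations of $\X$ preserve $|\cdot|_2$, so the triangle inequality gives $|g-g\circ\vartheta_x|_2\le\sum_{l\le m}D_{x+\beta_l}$. For each $l$, the translated bonds $x+\beta_l$ are distinct as $x$ varies. Summing over $x$ and then over $z$, we obtain
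\[
|\ip{f}{\Psi_tf}_\nu|\le C\eps N\sum_\beta D_\beta.
\]
By Lemma \ref{dirichlet}, with constants independent of $\eps$,
\begin{equation}\label{form}
\ip{f}{(\mathfrak L_t\pm\eps^{-1}\Psi_t)f}_\nu\le\sum_\beta\Big(CND_\beta-\frac{N^2}4D_\beta^2\Big)+CN^d\le C'N^d.
\end{equation}

\emph{Step 3: the Feynman--Kac formula.} Let $f_t(\sigma)>0$ be the expectation of $\exp\{\pm\eps^{-1}\int_t^T\Psi_s(\sigma_s)\,ds\}$ for the process started from $\sigma$ at time $t$. Then $f_T=1$ and $-\partial_tf_t=(\mathfrak L_t\pm\eps^{-1}\Psi_t)f_t$. By \eqref{form},
\[
-\frac d{dt}\ip{f_t}{f_t}_\nu\le2C'N^d\ip{f_t}{f_t}_\nu,
\]
so $\nu(\sigma^N)f_0(\sigma^N)^2\le e^{2C'TN^d}$. Since $\nu(\sigma^N)\ge e^{-CN^d}$, this proves \eqref{moment}.
\end{proof}

\section{Hilbert basis of eigensolutions and heat semigroups}\label{basis}

Let $(V_n)$ enumerate the functions
\[
\sin\Big(\frac{(2j+1)\pi}4(u_1+1)\Big)\,\psi(u_2,\dots,u_d),\qquad j\ge0,
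\]
where $\psi$ runs through the real orthonormal trigonometric basis of $L^2(\mathbb T^{d-1})$. They form an orthonormal basis of $L^2(\La)$. They satisfy $-\Delta V_n=\la_nV_n$ with $\la_n>0$, $V_n=0$ on $\Ga^-$, and $\partial_1V_n=0$ on $\Ga^+$.

Give $\mathcal H=\{f\in H^1(\La):f=0\text{ on }\Ga^-\}$ the inner product $\ip{\nabla f}{\nabla f'}$. By Green's formula, $\ip{\nabla f}{\nabla V_n}=\la_n\ip f{V_n}$ for $f\in\mathcal H$. So $(V_n/\sqrt{\la_n})$ is an orthonormal basis of $\mathcal H$. For $f\in L^2(\La)$ and $U\in L^2(\La,\R^d)$, it follows that
\begin{equation}\label{bessel}
f\in\mathcal H\iff\sum_n\la_n\ip f{V_n}^2<\infty,\qquad\qquad\sum_n\la_n^{-1}\ip U{\nabla V_n}^2\le\|U\|^2.
\end{equation}
When finite, the first sum equals $\|\nabla f\|^2$. Since $\theta=b$ on $\Ga^-$ and $\partial_1\theta=0$, Green's formula also gives
\begin{equation}\label{cn}
c_n=\int_{\Ga^-}b\,\partial_1V_n\,dS=\la_n\ip\theta{V_n}-\ip{\nabla\theta}{\nabla V_n}=\la_n\ip\theta{V_n}+\ip{\Delta\theta}{V_n}.
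\end{equation}

Let $X$ be the Brownian motion on $\oL$ with generator $\Delta$, reflected at $\Ga$. We write $\mathbf P_u$ and $\mathbf E_u$ when it starts from $u$. Let $\tau^\pm$ be its hitting time of $\Ga^\pm$, and put
\[
P^\pm_sf(u)=\mathbf E_u[f(X_s);\,\tau^\pm>s].
\]
These are the heat semigroups with a Dirichlet condition on $\Ga^\pm$ and a Neumann condition on $\Ga^\mp$. Like the semigroup of $X$, they are strongly continuous contraction semigroups on $L^2(\La)$. By the method of images, all three have symmetric kernels that are continuous on $(0,\infty)\times\oL\times\oL$.

Set $P^{(1)}=P^+$, and $P^{(k)}=P^-$ for $k\ge2$. Differentiating $V_n$ in $u_1$ turns the sine into a cosine and so swaps the two boundary conditions. The other derivatives preserve them. Hence
\begin{equation}\label{intertwine}
P^-_sV_n=e^{-\la_ns}V_n,\qquad P^{(k)}_s\partial_kV_n=e^{-\la_ns}\partial_kV_n.
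\end{equation}

Finally, the heat flow with boundary value $b$ on $\Ga^-$ is defined for $f\in\mathcal M_0$ by
\begin{equation}\label{S}
S_sf(u)=\mathbf E_u[f(X_s);\,\tau^->s]+\mathbf E_u[b(X_{\tau^-});\,\tau^-\le s].
\end{equation}
It maps $\mathcal M_0$ to itself, because $\oI$ is convex. Dynkin's formula for $\theta$ gives
\[
S_sf=\theta+P^-_s(f-\theta)+\int_0^sP^-_r\Delta\theta\,dr.
\]
Consequently $(s,f,u)\mapsto S_sf(u)$ is continuous on $(0,\infty)\times\mathcal M_0\times\oL$, and by \eqref{cn},
\begin{equation}\label{Sn}
\ip{S_sf}{V_n}=e^{-\la_ns}\ip f{V_n}+(1-e^{-\la_ns})\,c_n/\la_n.
\end{equation}

\end{document}
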